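\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Prop}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\rdg}{\hfill$\Box$\par\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\Rd}{\mathrm{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{\sc Comparison of abelian recollements\\ by lifting subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a comparison functor between recollements of abelian categories
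always lifts subobjects. This gives a short and elementary proof of the
comparison theorem of Franjou and Pirashvili.

\medskip\noindent
2020 Mathematics Subject Classification: 18E10, 18E35, 18G10

\noindent
Keywords and Phrases: recollement, abelian category, comparison functor
\end{abstract}

\section{Introduction}

Recollements describe how a category is glued from a subcategory and a
quotient. They come from the theory of perverse sheaves \cite{BBD}, where
MacPherson and Vilonen \cite{MV} found an explicit way to do the gluing.
Franjou and Pirashvili \cite{FP} determined when a functor between two
gluings of the same abelian categories is an equivalence. The purpose of this
note is to give a simpler proof of their theorem.

\medskip
A \emph{recollement} is a diagram of abelian categories and additive functors
\[
\A'\xrightarrow{\ i_*\ }\A\xrightarrow{\ j^*\ }\A''
\]
such that:
\begin{enumerate}
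\item there are adjunctions $i^*\dashv i_*\dashv i^!$ and
$j_!\dashv j^*\dashv j_*$;
\item the functors $i_*$, $j_!$ and $j_*$ are fully faithful;
\item $i_*$ identifies $\A'$ with the full subcategory of objects killed by
$j^*$.
\end{enumerate}
Let $\A_1$ and $\A_2$ be recollements with the same outer terms $\A'$ and
$\A''$. We use the same six symbols for both. A \emph{comparison functor} is
an exact functor $E\colon\A_1\to\A_2$ for which there are natural isomorphisms
\[
i^*E\cong i^*,\quad Ei_*\cong i_*,\quad i^!E\cong i^!,\quad
Ej_!\cong j_!,\quad j^*E\cong j^*,\quad Ej_*\cong j_*\,.
\]
We assume no compatibility between these isomorphisms. One calls $E$
\emph{left admissible} if it also commutes with $\Ld_1i^*$ on the category
$\Ker i^!$ of objects killed by $i^!$, and \emph{right admissible} if it
commutes with $\Rd^1i^!$ on $\Ker i^*$ (see Definition \ref{adm}).

In contrast with the triangulated case \cite[Theorem 2.5]{PS}, a comparison
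functor need not be an equivalence \cite[Section 2.2]{FP}. The main result of
Franjou and Pirashvili is the following \cite[Theorem 7.2]{FP}.

\medskip\noindent
\textsc{Theorem.} \emph{For a comparison functor between recollements with
enough projectives and injectives, being right admissible, being left
admissible and being an equivalence are the same condition.}

\medskip
The proof in \cite{FP}, which is the only earlier one we know, reconstructs
the middle category. It classifies $\Ker i^!$ by a category of triples, and
presents $\A$ as a Baues--Wirsching linear extension of a category of
extension classes. It then compares $\Ext$-groups by a spectral sequence and
concludes by the theory of linear extensions.

None of these steps is needed here. We observe that every subobject of $EA$
comes from a subobject of $A$. Applied to graphs of morphisms, this shows that
\emph{every} comparison functor is fully faithful. Admissibility is used only
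once, in a pull-back argument showing that each object of $\A_2$ is a
subquotient of some $EA$. The proof occupies Sections \ref{general} to
\ref{comparison}. It uses only adjunctions and the long exact sequence of a
derived functor.

Section \ref{examples} explains why some care is needed in the definition of
admissibility. In Section \ref{hereditary}, the same method gives the
characterization of the MacPherson--Vilonen construction
\cite[Theorem 8.7]{FP}, which has since been applied in \cite{D}, for example.

The habit of viewing an object as an extension of an object of $\Ker i^!$ by
an object of $\A'$ is taken from \cite[Section 6]{FP}. The passage from
subobjects to morphisms by means of graphs is classical. It is familiar in
categorical logic, where equivalences of pretoposes are recognized in this way
\cite{MR}.

\section{Examples}\label{examples}

This section is not used in the proofs.

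\subsection{A family of recollements}
Fix a field $k$. For an integer $m$, let $\C_m$ be the category of diagrams
$(V_1,H,V_2,(T_n)_{n\in\mathbb Z})$ of $k$-vector spaces, where
$H\colon V_1\to V_2$ and $T_n\colon V_2\to V_1$ satisfy
\[
HT_n=0\ \text{ for all } n,\qquad T_nH=0\ \text{ for } n\geq m.
\]
It is a module category, so it has enough projectives and injectives. It is a
recollement of two copies of the category of vector spaces. The functors
$i^*$, $i^!$ and $j^*$ send a diagram to $V_1/\sum_n\im T_n$, $\Ker H$ and
$V_2$ respectively, and
\[
i_*V=(V,0,0,0),\qquad j_!X=(X^{(\mathbb Z)},0,X,(\iota_n)),\qquad
j_*X=(X,\Id,X,0),
\]
where $\iota_n$ is the inclusion of the $n$-th summand. These formulae do not
involve $m$, so the inclusion $E\colon\C_0\to\C_1$ is a comparison functor. It
is not an equivalence. Indeed, it misses the diagram with $V_1=k^2$, $V_2=k$,
$H(x,y)=x$, $T_0(z)=(0,z)$ and $T_n=0$ for $n\neq0$.

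\subsection{An arbitrary isomorphism of derived functors is not enough}
\label{shift}
Replacing $(T_n)$ by $(T_{n-1})$ defines an isomorphism of categories
$\Sigma\colon\C_0\to\C_1$ with $i^*\Sigma=i^*$. Hence
$(\Ld_1i^*)\Sigma\cong\Ld_1i^*$. For an object of $\Ker i^!$, the map $H$ is
injective, so all the $T_n$ vanish. Thus $E=\Sigma$ on $\Ker i^!$, and the
functors $(\Ld_1i^*)E$ and $\Ld_1i^*$ are isomorphic there, although $E$ is not
an equivalence. So ``commutes with $\Ld_1i^*$'' has to refer to the canonical
map between these functors, which we write down in Section \ref{comparison}.

\section{General properties of recollements}\label{general}

The functors $i_*$ and $j^*$ have adjoints on both sides, so they are exact.
We write $\epsilon\colon j_!j^*\to\Id$ for the counit and
$\eta\colon\Id\to j_*j^*$ for the unit. Since $j_!$ and $j_*$ are fully
faithful, $j^*\epsilon$, $\epsilon j_!$, $j^*\eta$ and $\eta j_*$ are
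invertible. The opposite of a recollement is a recollement, in which $i^*,j_!$
trade places with $i^!,j_*$. We need one standard fact
\cite[Section 4.1]{FP}.

\begin{Prop}
One has $i^*j_!=0$ and $i^!j_*=0$, and the adjunction maps form exact sequences
\begin{gather}
j_!j^*A\xrightarrow{\epsilon_A}A\to i_*i^*A\to0,\label{eps}\\
0\to i_*i^!A\to A\xrightarrow{\eta_A}j_*j^*A.\label{eta}
\end{gather}
\end{Prop}
\pf We have $\Hom(j_!X,i_*V)\cong\Hom(X,j^*i_*V)=0$. So $i^*j_!=0$, and every
map $A\to i_*V$ factors uniquely through $\Coker\epsilon_A$. This cokernel
lies in $i_*\A'$, because $j^*\epsilon_A$ is invertible. It therefore has the
universal property of $i_*i^*A$. The remaining assertions are dual.\rdg

\section{Description of the image of a comparison functor}\label{image}

In this section $E\colon\A_1\to\A_2$ is any comparison functor. No projectives
or injectives are required. Since $E$ is exact, a subobject $S\subset A$ gives
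a subobject $ES\subset EA$.

\begin{Le}\label{lift}
Every subobject $B\subset EA$ is equal to $ES$ for some $S\subset A$.
\end{Le}
\pf Suppose first that $j^*B=0$. By adjunction, every map from $B$ to
$Ej_*j^*A\cong j_*j^*A$ is zero. So (\ref{eta}) gives
$B\subset\Ker E\eta_A=Ei_*i^!A$. The subobjects of $i_*i^!A$ in $\A_2$ are the
$i_*V$ with $V\subset i^!A$. By naturality of $Ei_*\cong i_*$, we get
$B=Ei_*V$ for such a $V$.

In general, let $X\subset j^*A$ correspond to $j^*B$ under $j^*EA\cong j^*A$.
Let $g\colon j_!X\to A$ be adjoint to the inclusion, and put $S_0=\im g$. Then
$j^*S_0=X$, so $j^*ES_0=j^*B$ in $j^*EA$. Hence the composite
\[
j_!X\cong Ej_!X\xrightarrow{Eg}EA\to EA/B
\]
is killed by $j^*$, and it is zero by adjunction. Thus $ES_0\subset B$ and
$j^*(B/ES_0)=0$. By the first case, $B/ES_0\subset E(A/S_0)$ comes from a
subobject $S/S_0\subset A/S_0$. Then $B=ES$.\rdg

\begin{Co}\label{full}
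The functor $E$ is fully faithful, and its essential image is closed under
subobjects and quotients.
\end{Co}
\pf The closure properties follow from Lemma \ref{lift} and exactness. If
$EA=0$, then $j^*A=0$ and $i^!A=0$, so $A=0$ by (\ref{eta}). Being exact, $E$
is therefore faithful and reflects isomorphisms.

Let $f\colon EA\to EA'$ be a morphism. By Lemma \ref{lift}, its graph is $ES$
for some $S\subset A\oplus A'$. Let $\pi\colon S\to A$ and
$\pi'\colon S\to A'$ be the projections. Then $E\pi$ is invertible, hence so
is $\pi$, and $f=E(\pi'\pi^{-1})$.\rdg

\begin{Prop}\label{criterion}
Suppose that for every $A$ in $\A_1$ with $i^!A=0$, and every extension
\begin{equation}\label{ext}
0\to i_*U\to B\to EA\to0
\end{equation}
in $\A_2$, there is an epimorphism $p\colon P\to A$ such that the pull-back of
{\rm(\ref{ext})} along $Ep$ stays exact under $i^*$. Then $E$ is an
equivalence.
\end{Prop}
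\pf By Corollary \ref{full}, it suffices to show that each $B$ in $\A_2$ is a
subquotient of an object in the image of $E$. Put $X=j^*B$. The image of
$\eta_B$ is a subobject of $j_*X\cong Ej_*X$, so it is isomorphic to $EA$ for
some $A\subset j_*X$ in $\A_1$. We have $i^!A\subset i^!j_*X=0$, and
(\ref{eta}) places $B$ in an extension (\ref{ext}). Choose $p$ as in the
hypothesis and form the pull-back
\[
0\to i_*U\to C\xrightarrow{\ q\ }EP\to0 .
\]
Since $Ep$ is epi, $B$ is a quotient of $C$. Let $u\colon C\to i_*i^*C$ be the
unit. Its restriction to $\Ker q=i_*U$ is the composite
$i_*U\cong i_*i^*i_*U\to i_*i^*C$, which is mono by hypothesis. Hence
\[
(q,u)\colon\ C\longrightarrow EP\oplus i_*i^*C\cong E(P\oplus i_*i^*C)
\]
is a monomorphism.\rdg

\section{The comparison theorem}\label{comparison}

Assume that $\A_1$ and $\A_2$ have enough projectives. For $A$ in $\A_1$,
choose a presentation
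\begin{equation}\label{pres}
0\to K\to P\xrightarrow{\ p\ }A\to0
\end{equation}
with $P$ projective. Then
\[
(\Ld_1i^*)A\cong\Ker(i^*K\to i^*P)\cong\Ker(i^*EK\to i^*EP).
\]
So the long exact sequence of the image of (\ref{pres}) under $E$ yields an
exact sequence
\begin{equation}\label{theta}
(\Ld_1i^*)EP\xrightarrow{(\Ld_1i^*)(Ep)}(\Ld_1i^*)EA
\xrightarrow{\ \theta_A\ }(\Ld_1i^*)A\to0 .
\end{equation}
This defines the canonical map $\theta_A$. The usual lifting of maps to
presentations shows that it is independent of (\ref{pres}), natural in $A$,
and compatible with connecting maps.

\begin{De}\label{adm}
The comparison functor $E$ is left admissible if $\theta_A$ is invertible
whenever $i^!A=0$. When there are enough injectives, $E$ is right admissible if
$E^{op}$ is left admissible, that is, if the canonical map
$(\Rd^1i^!)A\to(\Rd^1i^!)EA$ is invertible whenever $i^*A=0$.
\end{De}

The theorem of the introduction is contained in the next statement.

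\begin{Th}\label{main}
Let $E\colon\A_1\to\A_2$ be a comparison functor.
\begin{enumerate}
\item If $\A_1$ and $\A_2$ have enough projectives, then $E$ is an equivalence
if and only if it is left admissible.
\item If $\A_1$ and $\A_2$ have enough injectives, then $E$ is an equivalence
if and only if it is right admissible.
\end{enumerate}
\end{Th}
\pf By duality it is enough to prove the first assertion. If $E$ is an
equivalence, then $EP$ is projective, and (\ref{theta}) shows that $\theta_A$
is invertible.

Conversely, let $E$ be left admissible. Consider an extension (\ref{ext}) with
$i^!A=0$, and take $p$ as in (\ref{pres}). Since $\theta_A$ is mono,
(\ref{theta}) gives $(\Ld_1i^*)(Ep)=0$. By naturality, the connecting map of
the pull-back of (\ref{ext}) along $Ep$ is the composite
\[
(\Ld_1i^*)EP\xrightarrow{\ 0\ }(\Ld_1i^*)EA\longrightarrow i^*i_*U .
\]
So this pull-back stays exact under $i^*$, and Proposition \ref{criterion}
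applies.\rdg

\noindent\textsc{Remark.} In \cite[Definition 7.1]{FP}, left admissibility is
expressed by a commutative square of functors, and the identification of
$(\Ld_1i^*)EA$ with $(\Ld_1i^*)A$ is left implicit. It is $\theta_A$. Indeed,
the five lemma argument given there needs the identification to respect the
connecting maps of extensions of $A$ by objects of $i_*\A'$. Only one map does
so, because the push-out of (\ref{pres}) along $K\to i_*i^*K$ is such an
extension and its connecting map is mono. Section \ref{shift} shows that the
theorem would be false with an arbitrary identification. If the objects of
$\A'$ are noetherian the distinction disappears, since $\theta_A$ is always
epi, and an epimorphism between isomorphic noetherian objects is invertible.

\section{Pre-hereditary recollements}\label{hereditary}

\subsection{Counits of projective objects}

\begin{De}[{\cite[Definition 8.1]{FP}}]
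A recollement is called pre-hereditary if it has enough projectives and
$(\Ld_2i^*)i_*$ vanishes on the projective objects of $\A'$.
\end{De}

We first restate this as a condition on $\epsilon$. That condition, and its use
together with the snake lemma, are known; see \cite[Proposition A.1]{K} and
\cite[Section 3]{YQ}.

\begin{Le}\label{snake}
If $\epsilon_Q$ is mono, then every short exact sequence
$0\to K\to C\to Q\to0$ stays exact under $i^*$. In particular
$(\Ld_1i^*)Q=0$ when there are enough projectives.
\end{Le}
\pf The functor $j_!j^*$ is right exact. By (\ref{eps}), the snake lemma for
$\epsilon$ gives an exact sequence $\Ker\epsilon_Q\to i_*i^*K\to i_*i^*C$. For
the last assertion, take $C$ projective.\rdg

\begin{Prop}\label{counit}
A recollement with enough projectives is pre-hereditary if and only if
$\epsilon_P$ is mono for every projective $P$ in $\A$.
\end{Prop}
\pf Let $P$ be projective and put $I=\im\epsilon_P$. Since $j^*\epsilon_P$ is
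invertible, $\Ker\epsilon_P=i_*W$ for some $W$. We have exact sequences
\[
0\to I\to P\to i_*i^*P\to0,\qquad 0\to i_*W\to j_!j^*P\to I\to0 .
\]
The first gives $(\Ld_2i^*)(i_*i^*P)\cong(\Ld_1i^*)I$. As $i^*j_!=0$, the
second shows that $W$ is a quotient of $(\Ld_1i^*)I$. Conversely, if $W=0$,
then $I\cong j_!j^*P$, so $\epsilon_I$ is invertible and $(\Ld_1i^*)I=0$ by
Lemma \ref{snake}. Thus $\epsilon_P$ is mono if and only if
$(\Ld_2i^*)(i_*i^*P)=0$.

Now $i^*P$ is projective, because $i^*$ has an exact right adjoint. Moreover
every projective $V$ in $\A'$ is a summand of some such $i^*P$, as one sees by
applying $i^*$ to an epimorphism $P\to i_*V$.\rdg

The next result is \cite[Theorem 8.4]{FP} with the hypothesis on the target
removed.

\begin{Th}\label{source}
If $\A_1$ is pre-hereditary, then every comparison functor
$E\colon\A_1\to\A_2$ is an equivalence.
\end{Th}
\pf Let $P$ be projective in $\A_1$. Put $Z=Ej_!j^*P$ and
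$f=E\epsilon_P\colon Z\to EP$. The map $f$ is mono by Proposition
\ref{counit}, and $j^*f$ is invertible. The map $\epsilon_Z$ is invertible
too, since $Z\cong j_!j^*P$. The equality
$\epsilon_{EP}\circ j_!j^*f=f\circ\epsilon_Z$ now shows that $\epsilon_{EP}$ is
mono. By Lemma \ref{snake}, every short exact sequence ending in $EP$ stays
exact under $i^*$. So Proposition \ref{criterion} applies.\rdg

\subsection{MacPherson--Vilonen recollements}

We recall the construction of \cite{MV}, in the notation of
\cite[Section 3]{FP}. Its input is a natural transformation $\xi\colon F\to G$
of functors $\A''\to\A'$, with $F$ right exact and $G$ left exact. An object
$(X,V,\alpha,\beta)$ of $\A(\xi)$ is an object $X$ of $\A''$ together with a
factorization
\[
FX\xrightarrow{\ \alpha\ }V\xrightarrow{\ \beta\ }GX
\]
of $\xi_X$. Morphisms are pairs of maps, on $X$ and on $V$, compatible with
$\alpha$ and $\beta$. Kernels and cokernels are computed on $X$ and $V$
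separately. The functors $i^*$, $i^!$ and $j^*$ take the values
$\Coker\alpha$, $\Ker\beta$ and $X$, and
\[
i_*V=(0,V,0,0),\quad j_!X=(X,FX,\Id,\xi_X),\quad j_*X=(X,GX,\xi_X,\Id).
\]
In this recollement $\epsilon=(\Id,\alpha)$ and $\eta=(\Id,\beta)$.

\begin{Th}[{\cite[Theorem 8.7]{FP}}]
Let $\A$ be a recollement with enough projectives. The following are
equivalent:
\begin{enumerate}
\item for some $\xi$, there is a comparison functor $\A\to\A(\xi)$ which is an
equivalence;
\item $\A$ is pre-hereditary, and $ri_*\cong\Id_{\A'}$ for some exact functor
$r\colon\A\to\A'$.
\end{enumerate}
\end{Th}
As $i_*$ is a full embedding, one can arrange $ri_*=\Id_{\A'}$ by replacing $r$
with an isomorphic functor.

\medskip
\pf Assume (i). We may suppose $\A=\A(\xi)$, and take
$r(X,V,\alpha,\beta)=V$. If $P=(X,V,\alpha,\beta)$ is projective, the
epimorphism
\[
\bigl(\Id,(\alpha,\Id)\bigr)\colon\
\Bigl(X,\ FX\oplus V,\ \tbinom{\Id}{0},\ (\xi_X,\beta)\Bigr)\longrightarrow P
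\]
has a section $(\Id,s)$. Then $s\alpha=\binom{\Id}{0}$, so $\alpha$ is mono,
and hence so is $\epsilon_P$. By Proposition \ref{counit}, $\A$ is
pre-hereditary.

Assume (ii). Let $N\colon j_!\to j_*$ be the norm, that is, the unique
transformation for which $j^*N$ is the composite $j^*j_!\cong\Id\cong j^*j_*$.
A map out of $j_!X$ is determined by its image under $j^*$, so
$N_{j^*A}=\eta_A\epsilon_A$. We can therefore put
$\xi=rN\colon rj_!\to rj_*$ and define an exact functor
\[
E\colon\A\to\A(\xi),\qquad EA=(j^*A,\ rA,\ r\epsilon_A,\ r\eta_A).
\]
By construction it commutes with $j^*$ and $i_*$. Applying $r$ to (\ref{eps})
and (\ref{eta}) shows that it commutes with $i^*$ and $i^!$. Since
$\epsilon j_!$ is invertible, so is the counit $(\Id,r\epsilon_{j_!X})$ of
$Ej_!X$. This gives $Ej_!\cong j_!j^*Ej_!\cong j_!$, and dually
$Ej_*\cong j_*$. Thus $E$ is a comparison functor, and it is an equivalence by
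Theorem \ref{source}.\rdg

\begin{thebibliography}{9}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{D} S. Dean, \emph{The defect recollement, the MacPherson--Vilonen
construction, and pp formulas}, arXiv:1808.06268.

\bibitem{FP} V. Franjou and T. Pirashvili, \emph{Comparison of abelian
categories recollements}, Doc. Math. 9 (2004), 41--56; arXiv:math/0403081.

\bibitem{K} H. Krause, \emph{Highest weight categories and recollements},
arXiv:1506.01485.

\bibitem{MV} R. MacPherson and K. Vilonen, \emph{Elementary construction of
perverse sheaves}, Invent. Math. 84 (1986), 403--435.

\bibitem{MR} M. Makkai and G. E. Reyes, \emph{First order categorical logic},
Lecture Notes in Math. 611, Springer, 1977.

\bibitem{PS} B. Parshall and L. Scott, \emph{Derived categories,
quasi-hereditary algebras, and algebraic groups}, Carleton--Ottawa Math.
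Lecture Note Series 3 (1988).

\bibitem{YQ} J. Yang and Y. Qin, \emph{Gluing of cotorsion pairs via
recollements of abelian categories}, arXiv:2603.06994.

\end{thebibliography}
\end{document}
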